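\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\Mbar{\overline{\mathcal M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Slope equality and determinants of cohomology]
{Slope equality of fibered surfaces and determinants of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enokizono's slope equality: the Horikawa index attached to an effective divisor of slope at least $4$ on the moduli of stable curves is non-negative under either the Morsification conjecture or the Moduli conjecture.
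We write the index as the vanishing order of a section of a line bundle, and show by Riemann--Roch on a curve that this section has no pole on any smoothing of a smooth multiple curve.
The proof needs no alterations, negativity lemma, semistable reduction theorem or Miyaoka--Yau type inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Slope equalities of fibered surfaces}
We work over an algebraically closed field $k$ of characteristic $0$ and fix $g\ge 2$.
A relatively minimal fibered surface $f\colon S\to B$ of genus $g$ has two basic invariants, $K_f^2$ and $\chi_f=\deg f_*\omega_f$.
Lower bounds for their ratio are a standard tool in the geography of surfaces.
The bound $K_f^2\ge (4-4/g)\chi_f$ of Xiao \cite{Xia} and Cornalba--Harris \cite{CoHa} always holds, and it can be improved when the general fiber is general in moduli.

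In good cases the excess over such a bound is a sum of non-negative contributions of the fibers, and one speaks of a \emph{slope equality}.
Equalities of this kind are due to Horikawa \cite{Hor} in genus $2$, to Reid \cite{Rei} for non-hyperelliptic fibrations of genus $3$, and to Konno \cite{Kon} for fibrations of odd genus and maximal Clifford index.
See \cite{AsKo} for a survey, and \cite{Ash} for a recent computation of the local terms in genus $3$.

\subsection{Horikawa index and divisors on the moduli stack}
Let $D$ be a non-zero effective $\Q$-divisor on $\Mbar_g$ without boundary components.
Write
$$
D\sim_{\Q}a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i \quad (a,b_i>0),\qquad b:=\min_i b_i,\qquad s_D:=\frac ab .
$$
For $g=2$ the presentation is not unique and we fix one.
In that genus we also allow $D=\delta_1\sim_{\Q}10\lambda-\delta_0-\delta_1$.
A fibration is \emph{$D$-general} if the moduli point of its general fiber lies outside $D$.
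Enokizono \cite{Eno} attached to each relatively minimal $D$-general fiber germ a rational number $H_D(f^{-1}(p))$, its \emph{Horikawa index}.
The purpose of this note is to give a simpler proof of his main theorem \cite[Theorems~1.6 and 5.15]{Eno}.

\begin{theorem}[Theorem~\ref{main}, Slope equality]\label{Intromain}
Suppose that $s_D\ge 4$.
A relatively minimal $D$-general fiber germ $f\colon S\to(p\in B)$ of genus $g$ has $H_D(f^{-1}(p))\ge 0$ in each of the following cases:
\begin{itemize}
\item[(a)] the germ satisfies the Morsification conjecture;
\item[(b)] the Moduli conjecture holds in genus $g$.
\end{itemize}
If every germ of a relatively minimal $D$-general fibered surface $f\colon S\to B$ falls under {\rm (a)} or {\rm (b)}, then
$$
K_f^2=(12-s_D)\chi_f+\sum_{p\in B}H_D(f^{-1}(p))\ge(12-s_D)\chi_f .
$$
\end{theorem}

The hypotheses (a) and (b) are those of \cite{Eno}, and are recalled in Section~\ref{sec:slope}.
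Roughly, (a) says that the fiber can be split into stable fibers and smooth multiple fibers, and (b) says that no other singular curves occur in codimension one in a suitable moduli stack.
The condition $s_D\ge4$ is a real restriction for large $g$, by the work of Bakker and Grushevsky \cite{BaGr}.

\subsection{The method and earlier work}
The proof in \cite{Eno} reduces the theorem to smooth multiple fibers, and we keep this plan.
There the reduction uses a theory of functorial divisors on Artin stacks, whose effectivity theorem rests on de Jong's alterations and the negativity lemma.
Multiple fibers are then treated with Tan's Chern invariants \cite{Tan}, through their local-to-global formula, partial semistable reduction, and the equality case of a Miyaoka--Yau type inequality.

We replace both parts.
Put $\lambda_n=\det Rf_*\omega_f^{\otimes n}$.
The divisor $D$ gives a rational section $\Phi_f$ of a multiple of
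$$
\lambda_2+(s_D-13)\lambda_1=(\lambda_2-9\lambda_1)+(s_D-4)\lambda_1,
$$
and the theorem says that $\Phi_f$ has no pole.
The reduction then comes down to the fact that poles on a normal variety occur in codimension one.
The only computation is the following.

\begin{proposition}[Proposition~\ref{multiple}]\label{Intromultiple}
If $s_D\ge4$, then $\Phi_f$ is regular for every one-parameter smoothing $f$ of a smooth multiple curve.
\end{proposition}

To prove it we normalize the total space after a base change, which gives a smooth family.
The change in $\lambda_1$ is non-negative because of the trace map.
The change in $\lambda_2-9\lambda_1$ is eight times a sum of degrees of quotients of a vector bundle with finite monodromy, so it is non-negative too.
The total space may be singular here, whereas it is smooth in the corresponding step of \cite{Eno}.
In case (b) this allows us to test a boundary divisor with an arbitrary curve.

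Several ingredients come from elsewhere.
Enokizono notes that $\kappa=\lambda_2-\lambda_1$ on the locus of local complete intersection curves, and he indicates that his effectivity theorem may be dispensable \cite[Remark~5.2 and \S1.2]{Eno}.
Deriving a slope inequality from a section of a determinant bundle is the method of \cite{CoHa}.
The use of $\lambda_1$ and $\lambda_2$ to measure non-stable fibers is familiar from Deligne's discriminant \cite{Sai} and from \cite{AFS}.
For a smoothing with smooth total space, the numbers $\varepsilon_1$ and $\varepsilon_2-\varepsilon_1$ in Section~\ref{sec:multiple} are Tan's $\chi$ and $c_1^2$ multiplied by the degree of the base change.
No result of \cite{Eno} or \cite{Tan} is used below.

\subsection{Structure of the paper}
Section~\ref{sec:det} constructs $\Phi_f$ and identifies its order with the Horikawa index.
Section~\ref{sec:multiple} proves Proposition~\ref{Intromultiple}, and Section~\ref{sec:slope} deduces Theorem~\ref{Intromain}.

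\section{Determinants of cohomology and Horikawa index}\label{sec:det}

In this section, we express the Horikawa index as an order of vanishing.
A \emph{family} is a proper flat morphism $f\colon X\to V$ whose fibers are Gorenstein curves with $h^0(\O)=1$ and $h^1(\O)=g$.
Fibrations of genus $g$ on smooth surfaces are families \cite[Chapter~III, \S11]{BHPV}, and so are their relative canonical models.
Germs are taken in the \'etale topology of the base.

\subsection{Determinant line bundles}
We use the following standard facts.

\smallskip\noindent
(D1) For a family $f$, the line bundles $\lambda_n(f):=\det Rf_*\omega_f^{\otimes n}$ commute with base change \cite{KnMu}.
Relative duality gives canonical isomorphisms $\lambda_0(f)\cong\lambda_1(f)\cong\det f_*\omega_f$.

\smallskip\noindent
(D2) Let $V$ be a smooth curve, and let $0\to\mathcal F\to\mathcal G\to\mathcal Q\to0$ be an exact sequence of coherent sheaves on $X$ with $\mathcal Q$ supported over a point $p$.
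Multiplicativity of the determinant \cite{KnMu} gives
$$
\det Rf_*\mathcal G=(\det Rf_*\mathcal F)\bigl(\chi(\mathcal Q)\,p\bigr).
$$
Equalities of this form are always meant to extend the given identification away from $p$.

\smallskip\noindent
(D3) On $\Mbar_g$ we have $\lambda_1=\lambda$ and $\lambda_2=13\lambda-\delta$, where $\delta=\sum_i\delta_i$ \cite[Theorem~5.10]{Mum}.

\subsection{Horikawa sections}
Write $s=s_D$ and consider the effective $\Q$-divisor
$$
E:=\frac1b\Bigl(D+\sum_i(b_i-b)\delta_i\Bigr)\sim_{\Q}s\lambda-\delta=\lambda_2+(s-13)\lambda_1 .
$$
For a sufficiently divisible integer $N>0$, the divisor $NE$ is cut out on $\Mbar_g$ by a regular section $\Phi$ of
$$
L:=\lambda_2^{\otimes N}\otimes\lambda_1^{\otimes N(s-13)} .
$$
Since $\Mbar_g$ is smooth, proper and connected, $\Phi$ is unique up to a scalar.

\begin{definition}[Horikawa section]
Let $f\colon X\to V$ be a generically smooth family over a normal variety.
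Over the open set where the fibers are stable, $\Phi$ pulls back under the moduli map to a regular section of $L(f)$.
We regard it as a rational section $\Phi_f$ of $L(f)$ on $V$, possibly zero, and call it the \emph{Horikawa section} of $f$.
\end{definition}

By (D1), $\Phi_f$ commutes with every base change that keeps the family generically smooth.
It is non-zero exactly when $f$ is $D$-general.

Let $f\colon S\to B$ be a relatively minimal fibration with relative canonical model $\bar f\colon\bar S\to B$.
The contraction $\mu\colon S\to\bar S$ resolves Du Val singularities, so $\omega_f=\mu^*\omega_{\bar f}$ and $R\mu_*\O_S=\O_{\bar S}$.
Therefore
\begin{equation}\label{canonical}
\lambda_n(f)=\lambda_n(\bar f),\qquad \Phi_f=\Phi_{\bar f}.
\end{equation}

The next formula can be taken as the definition of the Horikawa index.
Its proof serves only to match it with the definition in \cite{Eno}.

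\begin{lemma}\label{index}
For a relatively minimal $D$-general fiber germ $f\colon S\to(p\in B)$,
$$
H_D(f^{-1}(p))=\frac1N\ord_p\Phi_f .
$$
\end{lemma}

\begin{proof}
The definition \cite[Definitions~5.1, 5.3 and 5.4]{Eno} reads as follows.
Let $\pi$ be the universal curve over the normalized stack of smoothable canonically polarized Gorenstein curves.
One chooses rational sections $\ell,\ell'$ of $\omega_\pi$ and $\sigma$ of $\lambda_1$, a rational function $\varphi$ and $q\in\Q$ such that
\begin{equation}\label{expression}
\pi_*(\dv\ell\cdot\dv\ell')-(12-s)\dv\sigma+q\dv\varphi
\end{equation}
restricts to $E$ on $\Mbar_g$.
Where $\Q$-divisors are needed, one takes sections of tensor powers and divides by the exponents.
The index is the coefficient of $p$ in the same expression formed on $\bar f$, for choices that make it defined there.

Recall the Deligne pairing (\cite[\S\S6--7]{Del}, \cite{Duc})
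$$
\langle\omega,\omega\rangle\cong\lambda_2\otimes\lambda_1^{-2}\otimes\lambda_0\cong\lambda_2\otimes\lambda_1^{-1}.
$$
Rational sections $\ell,\ell'$ whose divisors are disjoint on the generic fiber give a rational section $\langle\ell,\ell'\rangle$ of this bundle.
It is compatible with base change, and its divisor is the pushforward of $\dv\ell\cdot\dv\ell'$.
Thus, after replacing $N$ by a multiple, $N$ times \eqref{expression} is the divisor of the rational section
$$
\Psi=\langle\ell,\ell'\rangle^{N}\sigma^{N(s-12)}\varphi^{Nq}
$$
of $L$, both on $\Mbar_g$ and on $B$.
On $\Mbar_g$ we get $\dv\Psi=NE$, so $\Psi$ is a scalar multiple of $\Phi$.
The formula now follows from \eqref{canonical}.
\end{proof}

\begin{lemma}\label{poles}
Let $f\colon X\to V$ be a generically smooth family over a normal variety, and suppose that $\Phi_f$ is not regular at $v\in V$.
Then there are a prime divisor $P\ni v$ and a dense open subset $P^\circ\subseteq P$ with the following properties.
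\begin{itemize}
\item[(1)] All fibers over $P$ are singular.
\item[(2)] Let $\gamma\colon(x\in\Gamma)\to V$ be a map from a smooth curve germ with $\gamma(x)\in P^\circ$.
If the induced family $f_\Gamma$ is generically smooth, then $\Phi_{f_\Gamma}$ has a pole at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
By normality, $\Phi_f$ has a pole along a prime divisor $P$ through $v$.
It is regular wherever the fiber is smooth, which gives (1).
Let $P^\circ$ be the complement in $P$ of the divisor of zeros of $\Phi_f$.
Near $P^\circ$ the section $\Phi_f^{-1}$ is regular and vanishes on $P$.
Hence $\Phi_{f_\Gamma}^{-1}=\gamma^*\Phi_f^{-1}$ vanishes at $x$.
\end{proof}

\section{Smoothings of smooth multiple curves}\label{sec:multiple}

In this section, we carry out the one computation of the paper.
A \emph{smooth multiple curve} is a scheme isomorphic to a fiber $F=mC$ of a genus $g$ fibration with regular total space, where $C$ is smooth and $m\ge2$.
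Let $h$ be the genus of $C$.
As $C^2=0$, adjunction gives
\begin{equation}\label{adjunction}
\deg\omega_F|_C=2h-2,\qquad g-1=m(h-1).
\end{equation}

\begin{proposition}\label{multiple}
Let $f\colon X\to(p\in B)$ be a generically smooth family over a smooth curve germ, whose central fiber is a smooth multiple curve $mC$.
If $s\ge4$, then $\Phi_f$ is regular at $p$.
\end{proposition}

\begin{proof}
We may assume that $\Phi_f\neq0$.
A ramified base change multiplies $\ord_p\Phi_f$ by a positive integer and preserves the central fiber, so we are free to make one.
Let $\nu\colon X'\to X$ be the normalization, put $f'=f\circ\nu$ and $F'=f'^{-1}(p)$, and let $t$ be a parameter at $p$.

\smallskip\noindent
{\bf Step~1.}
We show that, after a base change, $F'$ is smooth, connected and \'etale over $C$.

Make the base change $t=u^M$, where $M$ is divisible by the multiplicities of all components of $F'$.
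At a general point of a component of multiplicity $j$ we have $t=y^j$ in \'etale coordinates, and the normalization of $y^j=u^M$ consists of the sheets $y=\zeta u^{M/j}$ with $\zeta^j=1$.
So the new fiber $F'$ is generically reduced.
Being a Cartier divisor on a normal surface, it is reduced.
We keep the notation $X$, $X'$, $F'$, $t$ for the new objects.

The curve $F'$ is connected and has arithmetic genus $g$.
Let its components have geometric genera $g_1,\dots,g_l$ and degrees $m_1,\dots,m_l$ over $C$.
Since $\nu$ is finite and birational, $\nu_*[F']=m[C]$, that is, $\sum m_i=m$.
The Hurwitz formula and \eqref{adjunction} give
$$
g\ \ge\ \sum_{i=1}^l g_i\ \ge\ \sum_{i=1}^l\bigl(1+m_i(h-1)\bigr)\ =\ l+g-1 .
$$
Hence $l=1$ and both inequalities are equalities.
The first equality says that $F'$ is smooth, and the second that $F'\to C$ is \'etale.
In particular $f'$ is a smooth family, so $\Phi_{f'}$ is regular at $p$.

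\smallskip\noindent
{\bf Step~2.}
The sheaf $\mathcal Q:=\nu_*\O_{X'}/\O_X$ is killed by a power of $t$.
Each graded piece $\mathcal Q_j:=t^j\mathcal Q/t^{j+1}\mathcal Q$ is a quotient of
$$
\nu_*\O_{X'}/t\,\nu_*\O_{X'}=\nu_*\O_{F'},
$$
and is therefore a coherent sheaf on $C$.
The vector bundle $\nu_*\O_{F'}$ becomes trivial on the Galois closure of the \'etale cover $F'\to C$.
The pullback of $\mathcal Q_j$ to that curve is thus globally generated, and so $\deg\mathcal Q_j\ge0$.
Here the degree includes the length of the torsion.
Put
$$
c:=(h-1)\sum_j\rk\mathcal Q_j,\qquad d:=\sum_j\deg\mathcal Q_j\ \ge0 .
$$
By \eqref{adjunction} and Riemann--Roch on $C$,
\begin{equation}\label{RR}
\chi(\mathcal Q\otimes\omega_f^{\otimes n})=(2n-1)c+d .
\end{equation}

\smallskip\noindent
{\bf Step~3.}
The families $f$ and $f'$ agree away from $p$, and $F'$ is irreducible.
Hence there are integers $\varepsilon_n$ and $e$ with
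$$
\lambda_n(f)=\lambda_n(f')(\varepsilon_n\,p),\qquad \nu^*\omega_f=\omega_{f'}(eF').
$$
The trace map $\nu_*\omega_{f'}\hookrightarrow\omega_f$ gives $f'_*\omega_{f'}\subseteq f_*\omega_f$, so $\varepsilon_1\ge0$.

We apply (D2) to the exact sequence
$$
0\longrightarrow\omega_f^{\otimes n}\longrightarrow\nu_*\bigl(\omega_{f'}^{\otimes n}(neF')\bigr)\longrightarrow\mathcal Q\otimes\omega_f^{\otimes n}\longrightarrow0 .
$$
By (D2) on $X'$, each of the $ne$ twists by $F'$ in the middle term contributes $\chi(\omega_{F'}^{\otimes n})=(2n-1)(g-1)$.
Together with \eqref{RR}, this gives
$$
\varepsilon_n=(2n-1)\bigl(ne(g-1)-c\bigr)-d .
$$
Duality (D1) says that $\varepsilon_0=\varepsilon_1$, which means $e(g-1)=2c$.
Therefore
$$
\varepsilon_n=(2n-1)^2c-d,\qquad\text{and in particular}\qquad \varepsilon_2=9\varepsilon_1+8d .
$$
We conclude that
\begin{equation}\label{comparison}
\frac1N\bigl(\ord_p\Phi_f-\ord_p\Phi_{f'}\bigr)=\varepsilon_2+(s-13)\varepsilon_1=(s-4)\varepsilon_1+8d\ \ge0 .
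\end{equation}
Since $\Phi_{f'}$ is regular at $p$, so is $\Phi_f$.
\end{proof}

\begin{example}
Suppose that the original family $f$ is $D$-general and has smooth total space, so that locally $t=y^m$.
After the base change $t=u^m$, the normalization is obtained by adjoining $z=y/u$.
The sheaf $\mathcal Q_j$ is the sum of the torsion line bundles generated by the $z^i$ with $j<i<m$.
Thus $d=0$ and $\varepsilon_1=c=(m-1)(g-1)/2$.
Dividing \eqref{comparison} by $m$, we recover the value found in \cite{Eno}:
$$
H_D(f^{-1}(p))=\frac1mH_D(F')+\frac{s-4}{2}\Bigl(1-\frac1m\Bigr)(g-1).
$$
\end{example}

\section{Slope equality of fibered surfaces}\label{sec:slope}

In this section, we state the two hypotheses precisely and prove the theorem.

\subsection{Morsification conjecture and Moduli conjecture}

\begin{definition}[{\cite[Definitions~4.1 and 4.4]{Eno}}]
A \emph{splitting family} of a relatively minimal germ $f\colon S\to(p\in B)$ consists of a family $\bm f\colon\mathcal S\to\mathcal B$ over a smooth surface and a smooth map $(p\in\mathcal B)\to(0\in T)$ to a smooth curve.
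The slices $\bm f_\tau\colon\mathcal S_\tau\to\mathcal B_\tau$ are required to be relatively minimal fibrations, and the germ of $\bm f_0$ at $p$ is required to be $f$.

Let $\mathcal A_0$ be the class of germs whose central fiber is a stable curve with at most one node or a smooth multiple curve.
Let $\mathcal A_n$ be the class of germs having a splitting family for which all germs of $\bm f_\tau$ lie in $\mathcal A_{n-1}$ whenever $\tau\ne0$ is near $0$.
A germ \emph{satisfies the Morsification conjecture} if it lies in some $\mathcal A_n$.
\end{definition}

As in \cite[Definition~3.4 and Example~3.6]{Eno}, a \emph{moduli stack of curves} is an algebraic stack of finite type, with $\M_g$ as a dense open substack, that parametrizes the families of canonically polarized Gorenstein curves with a prescribed property, or else the normalization of such a stack.

\begin{conjecture}[Moduli conjecture {\cite[Conjecture~4.8]{Eno}}]
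Some moduli stack of curves $\M_g^\star$ has the following two properties.
\begin{itemize}
\item[(i)] It contains every fiber of the relative canonical model of a genus $g$ fibration.
\item[(ii)] The general member of each codimension one component of $\M_g^\star\setminus\M_g$ is a stable curve with one node or a smooth multiple curve.
\end{itemize}
\end{conjecture}

\subsection{Slope equality}

\begin{theorem}[Slope equality]\label{main}
Suppose that $s_D\ge4$.
Let $f\colon S\to(p\in B)$ be a relatively minimal fiber germ of genus $g$ such that {\rm (a)} it satisfies the Morsification conjecture, or {\rm (b)} the Moduli conjecture holds in genus $g$.
Then $\Phi_f$ is regular at $p$.
In particular, $H_D(f^{-1}(p))\ge0$ if $f$ is $D$-general.

If every germ of a relatively minimal $D$-general fibered surface $f\colon S\to B$ falls under {\rm (a)} or {\rm (b)}, then
$$
K_f^2=(12-s_D)\chi_f+\sum_{p\in B}H_D(f^{-1}(p))\ge(12-s_D)\chi_f .
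$$
\end{theorem}

\begin{proof}
By its construction and by Proposition~\ref{multiple}, the Horikawa section has the following property.
\begin{itemize}
\item[$(*)$] It is regular for every generically smooth family over a smooth curve germ whose central fiber is stable or a smooth multiple curve.
\end{itemize}

\smallskip\noindent
{\bf Case (a).}
Let $f\in\mathcal A_n$.
We use induction on $n$, the case $n=0$ being covered by $(*)$.
For $n\ge1$, take a splitting family $\bm f$ as in the definition of $\mathcal A_n$.
If $\Phi_f$ has a pole at $p$, then $\Phi_{\bm f}$ is not regular at $p$, and Lemma~\ref{poles} gives a curve $P\subset\mathcal B$ through $p$.
The fibers over $P$ are singular, so $P$ is not contained in $\mathcal B_0$ and hence dominates $T$.
For general $\tau$ there is therefore a point $x\in P^\circ\cap\mathcal B_\tau$, and $\Phi_{\bm f_\tau}$ has a pole at $x$.
But the germ of $\bm f_\tau$ at $x$ lies in $\mathcal A_{n-1}$, which contradicts the induction hypothesis.

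\smallskip\noindent
{\bf Case (b).}
By (i), the relative canonical model $\bar f$ defines a map $B\to\M_g^\star$.
We may assume that $\M_g^\star$ is normal: normalization is finite and so preserves (ii), and the map lifts because $B$ is smooth and its generic point lands in $\M_g$.
After passing to an \'etale neighborhood of $p$, the map factors through a smooth morphism $V\to\M_g^\star$ from a normal variety.
Let $\pi$ be the induced family over $V$.
By \eqref{canonical}, it suffices to show that $\Phi_\pi$ is regular.

Suppose that it is not, and take $P\subset V$ as in Lemma~\ref{poles}.
The fibers over $P$ are singular and $V\to\M_g^\star$ is smooth, so $P$ dominates a codimension one component of $\M_g^\star\setminus\M_g$.
By (ii), the fiber over a general point $x\in P^\circ$ is stable or a smooth multiple curve.
Choose an irreducible curve in $V$ through $x$ that meets the locus of smooth fibers, and normalize it.
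By Lemma~\ref{poles}, the Horikawa section of the induced family has a pole at each point over $x$.
This contradicts $(*)$.

\smallskip
In both cases, Lemma~\ref{index} gives $H_D(f^{-1}(p))\ge0$ for $D$-general $f$.
Finally, for a fibered surface over a complete curve, Riemann--Roch on $S$ gives $\deg\lambda_n(f)=\binom n2K_f^2+\chi_f$.
Taking the degree of the divisor of $\Phi_f$, we obtain
$$
\sum_{p\in B}H_D(f^{-1}(p))=\frac1N\deg L(f)=K_f^2-(12-s_D)\chi_f ,
$$
which is the asserted equality.
\end{proof}

\begin{remark}
The argument also applies to complex analytic germs.
The proof of Proposition~\ref{multiple} is unchanged, and in case (b) one pulls back the regular section $\Phi_\pi$ by a local holomorphic lift of the moduli map.
In case (a), Cauchy's theorem replaces Lemma~\ref{poles}.
Take coordinates $(z,\tau)$ on $\mathcal B$ at $p$, trivialize $L(\bm f)$, and fix a small $\rho>0$ such that the fibers over $|z|=\rho$ are smooth for all small $\tau$.
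The integrals
$$
\oint_{|z|=\rho}z^j\,\Phi_{\bm f}(z,\tau)\,dz\qquad(j\ge0)
$$
vanish for $\tau\ne0$ by induction, and hence for $\tau=0$ by continuity.
So the Laurent series of $\Phi_f$ at $p$ has no negative terms.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[AFS]{AFS}
J.~Alper, M.~Fedorchuk and D.~I.~Smyth, \emph{Singularities with $\mathbb G_m$-action and the log minimal model program for $\overline{\mathcal M}_g$}, J. Reine Angew. Math. \textbf{721} (2016), 1--41.

\bibitem[Ash]{Ash}
T.~Ashikaga, \emph{Orbifold modular invariants of fibrations of genus three}, preprint (2026), arXiv:2612.00897.

\bibitem[AsKo]{AsKo}
T.~Ashikaga and K.~Konno, \emph{Global and local properties of pencils of algebraic curves}, Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 1--49.

\bibitem[BaGr]{BaGr}
B.~Bakker and S.~Grushevsky, \emph{The asymptotic slopes of $\overline{\mathcal M}_g$ and $\overline{\mathcal A}_g$}, preprint (2026), arXiv:2612.02343.

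\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CoHa]{CoHa}
M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem[Del]{Del}
P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[Duc]{Duc}
F.~Ducrot, \emph{Cube structures and intersection bundles}, J. Pure Appl. Algebra \textbf{195} (2005), 33--73.

\bibitem[Eno]{Eno}
M.~Enokizono, \emph{Slope inequality of fibered surfaces, Morsification conjecture and moduli of curves}, preprint, arXiv:2307.04311.

\bibitem[Hor]{Hor}
E.~Horikawa, \emph{On algebraic surfaces with pencils of curves of genus two}, Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 79--90.

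\bibitem[KnMu]{KnMu}
F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[Kon]{Kon}
K.~Konno, \emph{Clifford index and the slope of fibered surfaces}, J. Algebraic Geom. \textbf{8} (1999), 207--220.

\bibitem[Mum]{Mum}
D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[Rei]{Rei}
M.~Reid, \emph{Problems on pencils of small genus}, preprint (1990).

\bibitem[Sai]{Sai}
T.~Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988), 151--173.

\bibitem[Tan]{Tan}
S.-L.~Tan, \emph{On the invariants of base changes of pencils of curves, II}, Math. Z. \textbf{222} (1996), 655--676.

\bibitem[Xia]{Xia}
G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

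\end{thebibliography}

\end{document}
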